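\documentclass[12pt,leqno,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4,indentfirst}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\nabla\times}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
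\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{Orbital stability of self-trapped light\\ for the nonlinear Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of orbitally stable families of ground states for the time-dependent, quasilinear Maxwell equations. Stability holds in the energy norm, for all times, and for every weak solution that does not create energy, so it survives the formation of shocks. For the usual material law, which depends on the mean intensity, we treat three media. The first has vanishing permittivity; if it is homogeneous, the set of all ground states of $\curl(\curl E)=\om^2f(E)$ in $\R^3$ is stable for every $\om>0$. The other two have positive permittivity and the pure Kerr nonlinearity: above a critical photon number there are stable three-dimensional solitons in a metallic lattice and stable beams in a bulk dielectric. For an impedance-matched zero-index medium with saturable Kerr response we obtain stable three-dimensional solitons of the real Maxwell equations with an instantaneous law, without any averaging.
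\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

This paper concerns the long-time behaviour of light that is trapped by its own effect on the medium. If there are no charges or currents, the fields obey
\begin{equation}\label{Max}
\pa_tD=\curl H,\qquad \pa_tB=-\curl E,\qquad \div D=\div B=0.
\end{equation}
We consider two material laws. The first describes a nonmagnetic medium that responds to the mean intensity:
\begin{equation}\label{law1}
D=f(x,E)=\pa_EF(x,E),\quad B=H,\qquad\text{e.g. } f(x,E)=\eps(x,|E|^2)E.
\end{equation}
Here the fields take values in $\C^3$, the physical fields are their real parts, and $\frac12|E|^2$ is the mean of $|\Re(e^{i\theta}E)|^2$ over the phase $\theta$. For a time-harmonic field $E(x)e^{-i\om t}$ this mean is the time average, and \eqref{Max} becomes
\begin{equation}\label{cc}
\curl(\curl E)=\om^2f(x,E).
\end{equation}
The second law involves no averaging. The fields are real and the medium is impedance-matched, with an instantaneous refractive index:
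\begin{equation}\label{law2}
D+iB=f(x,E+iH),\qquad\text{e.g. } D=nE,\quad B=nH,\quad n=n(|E|^2+|H|^2).
\end{equation}

Mederski \cite{Med} found the first ground states of \eqref{cc} in $\R^3$ without a symmetry ansatz. His medium has vanishing linear permittivity, and $F$ behaves like $|E|^q$ for weak fields and like $|E|^p$ for strong ones, with $2<p<6<q$. There is now a large existence theory. It covers multiple solutions \cite{MSS,Man1}, critical growth \cite{MS}, cylindrically symmetric media \cite{BDPR}, frequencies in the continuous spectrum \cite{Man2}, self-guided beams \cite{Stuart,MR} and breathers in waveguides \cite{OR}.

A ground state can be observed only if it persists under perturbation, and these works leave open whether it does. Stability is known for the zero solution of damped quasilinear Maxwell systems \cite{PS}, for linear Maxwell fields coupled to particles or scalar fields \cite{KK,BF}, and for Schr\"odinger approximations; see e.g. \cite{Moroni}. We know of no stability theorem for a self-trapped solution of \eqref{Max} itself. For the Kerr law $f(E)=E+|E|^2E$ the Schr\"odinger approximation even suggests a negative answer, since its ground states are unstable by blow-up in two and three dimensions \cite{Wei,BC}.

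Our aim is to prove stability for \eqref{Max}. We do so for the ground states of \cite{Med} in a homogeneous medium. We also remove the two restrictions of that paper, vanishing permittivity and growth of order $q>6$ near zero. An ordinary Kerr dielectric carries stable three-dimensional solitons if it fills a connected metallic lattice, which is the classical way to build a medium with effective permittivity near zero \cite{Pendry}. Without the lattice it carries stable beams. Finally, under \eqref{law2} we obtain stable solitons with real fields in zero-index media; see \cite{LE} for such materials.

There are three difficulties. First, the functional
\begin{equation}\label{action}
\cE_\om(E)=\frac1{2\om^2}\int|\curl E|^2\,dx-\int F(x,E)\,dx
\end{equation}
associated with \eqref{cc} has infinite Morse index at its nontrivial critical points, and it is not conserved. Second, \eqref{Max} is a multidimensional system of conservation laws, which degenerates if the permittivity vanishes. A statement for all times therefore has to cover weak solutions, for which neither uniqueness nor conservation of energy is available. Third, the energy controls no derivatives, so that bounded sequences may oscillate as well as escape to infinity.

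We work in the variables $(D,B)$, in which the electromagnetic energy $\cL$ is convex. The phase invariance of the material law yields a quadratic quantity $\cQ$. It is the photon number for \eqref{law1}, and the optical helicity \cite{Calkin} for \eqref{law2}. Since $\cQ$ has order $-1$, it is conserved by every weak solution of finite energy and it is insensitive to oscillations. We show that the minimizers of $\cL$ at fixed $\cQ$ are ground states, and that minimizing sequences are compact up to translations. The main step is a splitting inequality for arbitrary weakly convergent sequences (Proposition \ref{split}). The Kerr law causes no collapse because its energy density grows like $|D|^{4/3}$, and $\frac43$ exceeds the exponent $\frac65$ needed to control $\cQ$ at small scales.

The passage from constrained minimization to stability is due to Cazenave and Lions \cite{CL,Lions}, and the ratio of energy to charge is the basis of the theory of Benci and Fortunato \cite{BF}. The use of an invariant of negative order that outlives the energy comes from magnetohydrodynamics \cite{Woltjer,FL}. Mandel \cite{Man1,Man2} has used $D$ as the unknown in \eqref{cc} at fixed frequency.

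Section 2 contains the hypotheses and the results. In Section 3 we write \eqref{Max} in Hamiltonian form. Sections 4 and 5 deal with bounded and with minimizing sequences, and Section 6 with the evolution problem. The stability theorems are proved in Section 7.

\section{Main results}

We write $u\cdot v=\sum u_jv_j$ and $\la u,v\ra=\int u\cdot\bar v\,dx$, and $|\cdot|_r$ is the $L^r$-norm. Gradients and convex conjugates on $\C^N$ refer to the scalar product $\Re(u\cdot\bar v)$. We always assume the following, for almost every $x$.
\begin{itemize}
\item[(F1)] $F:\R^3\times\C^3\to\R$ is measurable and $\Z^3$-periodic in $x$, strictly convex and of class $\cC^1$ in $E$, and $F(x,e^{i\theta}E)=F(x,E)$ for $\theta\in\R$.
\item[(F2)] There are $p,q\ge2$ and $c_1,c_2>0$ with $c_1\Phi(|E|)\le F(x,E)\le c_2\Phi(|E|)$, where $\Phi(s)=s^q$ for $s\le1$ and $\Phi(s)=s^p$ for $s\ge1$.
\item[(F3)] If $W(x,\cdot)$ is the convex conjugate of $F(x,\cdot)$, then $s\mapsto W(x,\sqrt sD)$ is strictly concave on $[0,\infty)$ for every $D\ne0$.
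\end{itemize}
Condition (F3) says that the medium is focusing. The basic example is
\begin{equation}\label{ex1}
F(x,E)=\frac12\int_0^{|ME|^2}\eps(x,s)\,ds,\qquad M\in GL(3,\R),
\end{equation}
where $\eps\ge0$ is periodic in $x$, continuous and strictly increasing in $s$, and such that (F2) holds. Indeed, $W(x,D)=w(x,|M^{-T}D|^2)$, and $\pa_sw=1/(2\eps(x,|ME|^2))$ is strictly decreasing. The model nonlinearities of \cite{Med} have this form.

A second example is the general Kerr law
\begin{equation}\label{ex2}
F(x,E)=\tfrac12|E|^2+F_4(x,E),\qquad c^{-1}|E|^4\le F_4(x,E)\le c|E|^4,
\end{equation}
where $F_4$ is periodic in $x$ and is a convex, phase invariant quartic form on $\C^3=\R^6$. Here $q=2$ and $p=4$. One may take $F_4=\frac14|E|^4$, or the phase average of the instantaneous Kerr potential $\frac14|\Re(e^{i\theta}E)|^4$. To check (F3), let $v\in\R^6$ solve $v+s\,\pa_EF_4(x,v)=D$ and let $S\ge0$ be the Hessian of $F_4$ at $v$. Then $Sv=3\pa_EF_4(x,v)\ne0$, and
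$$\frac{d}{ds}W(x,\sqrt sD)=\tfrac12v^TD,\qquad
\frac{d^2}{ds^2}W(x,\sqrt sD)=-\tfrac16v^T(1+\tfrac s3S)(1+sS)^{-1}Sv<0.$$

We study four media, each of which occupies an open set $\Om\subset\R^3$.
\begin{itemize}
\item[(M1)] {\em Vanishing permittivity.} $\Om=\R^3$, the law is \eqref{law1}, and $p<6<q$.
\item[(M2)] {\em Kerr medium in a metallic lattice.} $\Om=\R^3\setminus\overline K\neq\emptyset$, where the perfect conductor $K$ is a nonempty, connected, $\Z^3$-periodic open set with smooth boundary. The law is \eqref{law1} with \eqref{ex2}.
\item[(M3)] {\em Beams in a Kerr medium.} $\Om=\R^3$, the law is \eqref{law1} with \eqref{ex2}, and $F$ does not depend on $x_3$. All fields have the form $u(x_1,x_2)e^{ikx_3}$ with a fixed $k>0$.
\item[(M4)] {\em Zero index, real fields.} $\Om=\R^3$, the law is \eqref{law2}, and $p<3<q$.
\end{itemize}
In (M2) all fields are extended by zero to $K$. The equation $\pa_tB=-\curl E$ is imposed in all of $\R^3$, which expresses the boundary condition $\mathbf n\times E=0$, and the equations for $D$ are imposed in $\Om$. In (M3) integrals, balls and supports refer to the cross-section $\R^2$. Test functions then carry the factor $e^{ikx_3}$, whereas cut-off functions do not depend on $x_3$.

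Let $p',q'$ be the conjugate exponents. The space for $D$ and its dual, the space for $E$, are
$$
\begin{array}{lll}
Y=L^{p'}\cap L^{q'},& Y^*=L^p+L^q&\text{in (M1) and (M4)},\\
Y=L^2+L^{4/3},& Y^*=L^2\cap L^4&\text{in (M2) and (M3)}.
\end{array}
$$
Their elements are maps $\Om\to\C^3$. Put $Y_0=\{D\in Y:\div D=0\text{ in }\Om\}$.

In (M1)--(M3) let $\cV$ be the space of divergence-free fields $A$ which belong, respectively, to $\cD^{1,2}(\R^3)$, to $H^1(\Om)$ with $\mathbf n\times A=0$ on $\pa\Om$, and to $H^1$. The state $U=(D,B)$, with $B=\curl A$, ranges over the energy space $X=Y_0\times(\curl\cV)$. This is a subspace of $\cY=Y\times L^2$. We put
$$Z=(E,H),\qquad h(x,U)=W(x,D)+\tfrac12|B|^2,\qquad \cQ(U)=\Im\la D,A\ra.$$
In (M4) the state $U=D+iB$ ranges over $X=Y_0\subset\cY=Y$. Its potential is $A=\curl(-\Delta)^{-1}U$, and we put
$$Z=E+iH,\qquad h(x,U)=W(x,U),\qquad \cQ(U)=\tfrac12\la U,A\ra.$$
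In all cases $\|\cdot\|$ is the norm of $\cY$, the material law reads $Z=h'(x,U):=\pa_Uh(x,U)$, and the electromagnetic energy is $\cL(U)=\int h(x,U)\,dx$. For $m>0$ let
$$e(m)=\inf\{\cL(U):U\in X,\ \cQ(U)=m\},$$
and let $\cG_m$ be the set of minimizers. We put $e(m)=0$ for $m\le0$.

A {\em weak solution} on $[0,T)$, $T\le\infty$, is a weakly continuous map $U:[0,T)\to X$ such that \eqref{Max} holds in distributions with $Z=h'(x,U)$, and $\cL(U(t))\le\cL(U(0))$ for all $t$. We also use a larger class, for which we can prove global existence. Following DiPerna \cite{DiP}, we call a weakly continuous $U$ a {\em measure-valued solution} if there is a measurable family of probability measures $\nu_{t,x}$ with barycentres $U(t,x)$ such that \eqref{Max} holds with $Z=\int h'(x,\cdot)\,d\nu_{t,x}$, and
$$\int_\Om\int h(x,\cdot)\,d\nu_{t,x}\,dx\le\cL(U(0))\quad\text{for a.e. }t.$$
We call it {\em admissible} if every loss of $\cQ$ is paid for by the corresponding loss of energy:
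\begin{equation}\label{adm}
\cL(U(t))+e\big(\cQ(U(0))-\cQ(U(t))\big)\le\cL(U(0))\quad\text{for all }t.
\end{equation}

A {\em standing wave} of frequency $\om>0$ is a state $U\in X\setminus\{0\}$ such that $e^{-i\om t}U$ is a weak solution. It is a {\em ground state} if it minimizes $\cL-\om\cQ$ among the standing waves of that frequency. In (M1)--(M3) these are the nontrivial solutions of \eqref{cc} with least action \eqref{action}; see Corollary \ref{stat}. We say that $\cG_m$ is a {\em stable family of ground states} if the following holds.
\begin{itemize}
\item[(S1)] $\cG_m$ is nonempty and compact in $X$ up to $\Z^3$-translations.
\item[(S2)] Every $U\in\cG_m$ is a ground state of some frequency, and all ground states of that frequency belong to $\cG_m$.
\item[(S3)] For every $\eta>0$ there is $\delta>0$ such that every weak solution, and every admissible measure-valued solution, satisfies
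$$\dist(U(0),\cG_m)<\delta\quad\Longrightarrow\quad\sup_{0\le t<T}\dist(U(t),\cG_m)\le\eta.$$
\end{itemize}

Our main results are the next three theorems.

\begin{Th}\label{T1}
In the medium (M1), $\cG_m$ is a stable family of ground states for every $m>0$. If $F$ does not depend on $x$, then $\cG_m$ is the set of all ground states of frequency $\om=\frac34e(1)m^{-1/4}$, so this set is orbitally stable for every $\om>0$. If in addition $F$ has the form \eqref{ex1}, then this set contains the real ground states of \eqref{cc} obtained in \cite{Med}.
\end{Th}

In (M2) and (M3) the cut-off frequency of the linear medium is
$$\om_0=\inf_{A\in\cV\setminus\{0\}}\frac{|\curl A|_2}{|A|_2}.$$
It is positive in (M2) by Lemma \ref{gap}, and it equals $k$ in (M3). In (M1) and (M4) we put $\om_0=\infty$.

\begin{Th}\label{T2}
In each of the Kerr media (M2) and (M3) there is $m_*\in[0,\infty)$ such that $\cG_m$ is a stable family of ground states for every $m>m_*$, and $\cG_m=\emptyset$ for $0<m<m_*$. The frequencies of the elements of $\cG_m$ satisfy $0<\om<\min\{\om_0,Cm^{-1/5}\}$.
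\end{Th}

\begin{Th}\label{T3}
In the medium (M4), $\cG_m$ is a stable family of ground states for every $m>0$. In particular, let
$$D=nE,\qquad B=nH,\qquad n=n(I)=\frac{I}{1+I},\qquad I=|E|^2+|H|^2.$$
Then for every $\om>0$ there is a nonzero field $u:\R^3\to\R^3$ such that
$$E=u(x)\cos\om t,\qquad H=-u(x)\sin\om t$$
is an exact solution of \eqref{Max} with finite energy, and it belongs to a stable family of ground states.
\end{Th}

The following theorem is the dynamical part of the argument. It also shows that (S3) applies to a global solution for every initial state.

\begin{Th}\label{T4}
In each of the four media the following holds.\\
$(a)$ Every weak solution conserves $\cQ$, and is therefore an admissible measure-valued solution.\\
$(b)$ For every $U_0\in X$ there is an admissible measure-valued solution on $[0,\infty)$ with $U(0)=U_0$.
\end{Th}

Self-trapping also occurs far from the ground states.

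\begin{Cor}\label{trap}
Let $U$ be a weak solution with $\cQ(U(0))>0$ and $\cL(U(0))<\om_0\cQ(U(0))$. Then
$$\inf_{0\le t<T}\ \sup_y\int_{B(y,1)}h(x,U(t))\,dx>0.$$
\end{Cor}

We point out the limits of these results. Stability is proved for the set $\cG_m$, and we do not know whether this set is a single orbit of the symmetry group. In (M3) the perturbations have the same wave number $k$ as the beam. We do not treat real fields in a nonmagnetic medium with an instantaneous law. Finally, some obstruction to long waves is necessary for our argument. If a medium with $F\ge c|E|^2$ fills $\R^3$, then for a test field $U$ the states $\lambda^{-2}U(\cdot/\lambda)$ have constant $\cQ$ and energy $O(1/\lambda)$, so that $e\equiv0$.

\section{Variational setting}

By (F1) and (F2), $W(x,\cdot)$ is strictly convex, of class $\cC^1$ and phase invariant, and $\pa_DW(x,\cdot)$ is the inverse of $f(x,\cdot)$. Moreover $W(x,D)$ is comparable with $|D|^{q'}$ for $|D|\le1$ and with $|D|^{p'}$ for $|D|\ge1$. Hence
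\begin{equation}\label{doubling}
F(x,\pa_DW(x,D))\le W(x,2D)\le CW(x,D),
\end{equation}
and the same holds with $F$ and $W$ interchanged. Differentiating $h(x,e^{i\theta}U)$ at $\theta=0$ gives
\begin{equation}\label{phase}
\Im\big(h'(x,U)\cdot\bar U\big)=0.
\end{equation}

We use the following standard facts on sums and intersections of Lebesgue spaces; see e.g. \cite{BPR}. The space $\cY$ is separable and reflexive. A sequence $(U_n)$ is bounded in $\cY$ if and only if $\cL(U_n)$ is bounded, and $U_n\to0$ if and only if $\cL(U_n)\to0$. The functional $\cL$ is convex and of class $\cC^1$ on $\cY$. By \eqref{doubling} its derivative is bounded on bounded sets, so $\cL$ is Lipschitz continuous there. On bounded sets of $\R^3$ the norms of $Y$ and $Y^*$ are equivalent to those of $L^{p'}$ and $L^p$.

\begin{Lem}\label{gap}
In (M2), let $A\in L^2(\R^3)$ vanish on $K$, with $\curl A\in L^2(\R^3)$ and $\div A=0$ in $\Om$. Then $A\in\cV$ and $\|A\|_{H^1(\Om)}\le C|\curl A|_2$.
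\end{Lem}

\begin{proof}
Since $K$ is periodic, connected and Lipschitz, \cite[Theorem 2.1]{ACDP} provides $R>3$ and $C$ with the following property. For $y\in\Z^3$ and $\psi\in H^1(K\cap B(y,R))$ there is $\tilde\psi\in H^1(B(y,3))$ which equals $\psi$ on $K\cap B(y,3)$ and satisfies
$$\|\nabla\tilde\psi\|_{L^2(B(y,3))}\le C\|\nabla\psi\|_{L^2(K\cap B(y,R))}.$$
Let $b_y=\|\curl A\|_{L^2(B(y,R))}$. The Helmholtz decomposition in the ball $B(y,R)$ gives $A=u_y+\nabla\psi_y$ with $\|u_y\|_{L^2(B(y,R))}\le Cb_y$. On $K$ we have $\nabla\psi_y=-u_y$. Hence $\phi_y=\psi_y-\tilde\psi_y$ vanishes on $K\cap B(y,3)$, and
$$\|A-\nabla\phi_y\|_{L^2(B(y,3))}=\|u_y+\nabla\tilde\psi_y\|_{L^2(B(y,3))}\le Cb_y.$$

Take a smooth partition of unity $\zeta_y=\zeta(\cdot-y)$ with supports in $B(y,1)$, and put $\phi=\sum\zeta_y\phi_y$. On $B(z,1)$, $z\in\Z^3$, we have
$$A-\nabla\phi=\sum_{|y-z|<2}\big(\zeta_y(A-\nabla\phi_y)-(\phi_y-\phi_z)\nabla\zeta_y\big).$$
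The ball $B(z,1)$ contains a period cell, so $\phi_y-\phi_z$ vanishes on a fixed fraction of it. By the Poincar\'e inequality, its $L^2$-norm on this ball is at most $C(b_y+b_z)$. Summing over $z$ we get $|A-\nabla\phi|_2\le C|\curl A|_2$. The same Poincar\'e inequality shows that $\phi\in H^1_0(\Om)$. Thus $A$ is orthogonal to $\nabla\phi$, and $|A|_2\le C|\curl A|_2$.

On a bounded smooth domain, a field $v$ with $\mathbf n\times v=0$ and $v,\curl v,\div v\in L^2$ lies in $H^1$, with the corresponding estimate \cite[Theorem 2.12]{ABDG}. We apply this to the pieces of $A$ in a fine periodic partition of unity and sum the squares.
\end{proof}

In (M1)--(M3) let $\cD=\{E\in Y^*:\curl E\in L^2\}$, with its natural norm. In (M2) the curl is taken in $\R^3$.

\begin{Lem}\label{Helm}
$(a)$ A field $G\in Y^*$ annihilates $Y_0$ if and only if $\curl G=0$ in $\R^3$. In that case, for a given ball $\mathcal B$ one can write $G=\nabla\phi$ with $\|\phi\|_{W^{1,p}(\mathcal B)}\le C_{\mathcal B}\|G\|_{Y^*}$, and with $\phi=0$ on $K$ in (M2).\\
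$(b)$ In (M1)--(M3) we have $\cV\subset\cD$ and $\curl\cD=\curl\cV$. The curl maps $\cV$ isomorphically onto a closed subspace of $L^2$, and $\cC_0^\infty(\Om,\C^3)$ is dense in $\cD$.
\end{Lem}

\begin{proof}
$(a)$ If $G$ annihilates $Y_0$, we test with $\chi_\Om\curl\vp$, $\vp\in\cC_0^\infty(\R^3,\C^3)$, and get $\curl G=0$. Conversely, let $\curl G=0$.

In (M1) and (M4) we take the potential $\phi$ with mean zero on $\mathcal B$. It remains to show that curls of test fields are dense in $Y_0$. Let $\rho\in\cC_0^\infty(\R^3)$ equal $1$ near $0$, and let $P_j$ be the Fourier multiplier $\rho(\xi/j)-\rho(j\xi)$. If $D\in Y_0$, then $P_jD\to D$ in $Y$. Moreover $P_jD=\curl C_j$, where $C_j=\curl(-\Delta)^{-1}P_jD$ is smooth and lies in $Y$. Finally, $\curl(\rho(\cdot/r)C_j)\to P_jD$ in $Y$ as $r\to\infty$.

In (M2) the potential is constant on the connected set $K$, and we let it vanish there. The Poincar\'e inequality on each cell gives $\|\phi\|_{W^{1,2}\cap W^{1,4}}\le C\|G\|_{Y^*}$. In (M3) the same bound holds for $\phi=G_3/(ik)$. In both cases $\phi$ is a limit in $W^{1,2}\cap W^{1,4}$ of test functions on $\Om$, so $G$ annihilates $Y_0$.

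$(b)$ The Sobolev embedding gives $\cV\subset\cD$. In (M1) and (M3) the Fourier transform shows that $|\curl A|_2=|\nabla A|_2$ on $\cV$, and that $\curl\cV$ consists of all divergence-free fields in $L^2$. In (M2) we subtract from $E\in\cD$ its orthogonal projection onto $\nabla H_0^1(\Om)$ and apply Lemma \ref{gap}.

Thus every $E\in\cD$ is the sum of a field $A\in\cV$ and a curl-free field $G\in Y^*$. Since $Y_0$ is the annihilator of $\nabla\cC_0^\infty(\Om)$, part $(a)$ and the Hahn--Banach theorem show that $G$ lies in the closure of $\nabla\cC_0^\infty(\Om)$. The field $A$ is approximated by cutting off and mollifying. In (M2) one first splits it by a partition of unity and translates the boundary pieces into $\Om$.
\end{proof}

In particular, $X$ is closed in $\cY$. In (M1) the real fields in $\cD$ form the space used in \cite{Med}.

The potential $A$ depends linearly and continuously on $U\in X$, with values in $\cV$ in (M1)--(M3). In (M4) we have $Y\subset L^{3/2}$, so that $A\in\cD^{1,3/2}(\R^3)\subset L^3\subset Y^*$ and $\curl A=U$. The restrictions on $p$ and the Rellich theorem imply, for every cut-off function $\zeta$, that
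\begin{equation}\label{compact}
U\mapsto\zeta A\ \text{ is compact from $X$ to $Y^*$ and to $L^2$.}
\end{equation}

For $U,U'\in X$ with potentials $A,A'$ we define
$$\beta(U,U')=
\begin{cases}
i\la A,D'\ra-i\la D,A'\ra&\text{in (M1)--(M3)},\\
\la U,A'\ra=\la A,U'\ra&\text{in (M4)}.
\end{cases}$$
The last equality expresses the symmetry of the Biot--Savart kernel. The form $\beta$ is bounded, Hermitian and invariant under $\Z^3$-translations, and $\cQ(U)=\frac12\beta(U,U)$.

The form is also nondegenerate. If $\beta(U,\cdot)=0$, then $A$ annihilates $Y_0$, so $\curl A=0$. In (M1)--(M3), moreover, $D$ annihilates $\cV$ and the curl-free fields, hence all of $\cD$, so $D=0$. Finally, $\cQ$ takes positive values, since it changes sign under $B\mapsto-B$ in (M1)--(M3) and under $U\mapsto U(-\,\cdot)$ in (M4).

\begin{Prop}\label{Ham}
Let $U:[0,T)\to X$ be weakly continuous and $Z\in L^1_{loc}([0,T),\cY^*)$. Then \eqref{Max} holds in distributions if and only if
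\begin{equation}\label{ham}
\beta(U(t)-U(s),U')=-i\int_s^t\la Z(\sigma),U'\ra\,d\sigma\quad\text{for all }U'\in X,\ s,t\in[0,T).
\end{equation}
\end{Prop}

\begin{proof}
In (M1)--(M3) the equation $\pa_tB=-\curl E$ says that $A(t)-A(s)+\int_s^tE\,d\sigma\in Y^*$ is curl-free. By Lemma \ref{Helm}\,$(a)$ this is \eqref{ham} for $U'=(D',0)$. The equation $\pa_tD=\curl H$ says that
$$\la D(t)-D(s),\vp\ra=\int_s^t\la H,\curl\vp\ra\,d\sigma$$
for test fields $\vp$, or equivalently for all $\vp\in\cD$. Both sides vanish if $\vp$ is curl-free. So it suffices to take $\vp=A'\in\cV$, which is \eqref{ham} for $U'=(0,\curl A')$.

In (M4) the system \eqref{Max} reads $\pa_tU=-i\,\curl Z$. It says that $A(t)-A(s)+i\int_s^tZ\,d\sigma$ is curl-free, and we conclude by Lemma \ref{Helm}\,$(a)$.
\end{proof}

\begin{Cor}\label{stat}
A state $U\in X\setminus\{0\}$ is a standing wave of frequency $\om>0$ if and only if it is a critical point of $\cL-\om\cQ$ on $X$. In (M1)--(M3) the standing waves are exactly the pairs $U=\big(f(x,E),\frac1{i\om}\curl E\big)$, where $E\in\cD\setminus\{0\}$ solves \eqref{cc} in $\Om$. For them $\cL(U)-\om\cQ(U)=\cE_\om(E)$.
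\end{Cor}

\begin{proof}
For $e^{-i\om t}U$, equation \eqref{ham} becomes $\la h'(x,U),U'\ra=\om\beta(U,U')$ for all $U'\in X$. Since $X$ is a complex space, this is equivalent to its real part, which is $\cL'(U)=\om\cQ'(U)$.

In (M1)--(M3) the system \eqref{Max} becomes $\curl E=i\om B$, $\curl B=-i\om D$, which gives \eqref{cc}. Conversely, a solution $E\in\cD$ of \eqref{cc} defines a state in $X$ by Lemma \ref{Helm}\,$(b)$. Since $E-i\om A$ is curl-free, we have $\om\cQ(U)=\Re\la D,E\ra=\int W(x,D)+F(x,E)\,dx$. This gives the last formula.
\end{proof}

\section{Analysis of bounded sequences}

By (F3), for $U\in X$ with $\cQ(U)>0$,
\begin{equation}\label{conc}
s\mapsto\cL(\sqrt sU)\ \text{ is strictly concave on $[0,\infty)$ and vanishes at $0$.}
\end{equation}

\begin{Lem}\label{elem}
The function $e$ is continuous on $\R$. On $[0,\infty)$ it is concave and strictly increasing. In (M2) and (M3) we have $e(m)\le\min\{\om_0m,Cm^{4/5}\}$ for $m>0$.
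\end{Lem}

\begin{proof}
For $m\ge0$ we have $e(m)=\inf\{\cL(\sqrt mU):\cQ(U)=1\}$. Hence $e$ is concave on $[0,\infty)$ and $e(0+)=0$, which gives continuity. If $\cL(U_n)\to0$, then $U_n\to0$ and $\cQ(U_n)\to0$; thus $e(m)>0$ for $m>0$. The convexity of $\cL$ gives $e(sm)\ge\sqrt s\,e(m)$ for $s\ge1$, so $e$ is strictly increasing.

In (M2) and (M3) we have $W\le\frac12|D|^2$ and $W\le C|D|^{4/3}$. Let $A\in\cV\setminus\{0\}$, $\om=|\curl A|_2/|A|_2$ and $U=(i\om A,\curl A)$. Then $\cQ(U)=\om|A|_2^2$ and $\cL(U)\le\om\cQ(U)$. Taking multiples of $A$ we obtain $e(m)\le\om m$, hence $e(m)\le\om_0m$. If $A\in\cV$ is a test field with $|A|_2=1$, then $(is^3A,s^2\curl A)$ has $\cQ=s^5$ and $\cL\le Cs^4$.
\end{proof}

Cutting off a state destroys the divergence constraints. For a weakly null sequence they can be restored at a negligible cost.

\begin{Lem}\label{cut}
Let $U_n\weakto0$ in $X$ and let $\zeta$ be a real cut-off function. There are $T_n\in X$ such that
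$$\|T_n-\zeta U_n\|\to0\qquad\text{and}\qquad\sup_{U'\in X,\ \|U'\|\le1}|\beta(T_n,U')|\to0.$$
\end{Lem}

\begin{proof}
Let first $D_n\weakto0$ in $Y_0$. By the Hahn--Banach theorem and Lemma \ref{Helm}\,$(a)$,
$$\dist(\zeta D_n,Y_0)=|\la\zeta D_n,\nabla\phi_n\ra|,$$
where $(\phi_n)$ is bounded in $W^{1,p}$ on a ball containing the support of $\zeta$. The field $\nabla(\zeta\phi_n)\in Y^*$ is curl-free, so it annihilates $D_n$. Hence the distance equals $|\la D_n,\phi_n\nabla\zeta\ra|$. This tends to $0$, because $(\phi_n\nabla\zeta)$ is relatively compact in $Y^*$. We obtain $\tilde D_n\in Y_0$ with $\tilde D_n-\zeta D_n\to0$ in $Y$. By \eqref{compact},
$$\la\tilde D_n,A'\ra=\la D_n,\zeta A'\ra+o(1)\to0\quad\text{uniformly for }\|U'\|\le1.$$
This proves the lemma in (M4).

In (M1)--(M3) we put $T_n=(\tilde D_n,\curl(\zeta A_n))$, which lies in $X$ by Lemma \ref{Helm}\,$(b)$. By \eqref{compact}, $\curl(\zeta A_n)-\zeta B_n=\nabla\zeta\times A_n\to0$ in $L^2$, and $\zeta A_n\to0$ in $Y^*$. The potential of $T_n$ differs from $\zeta A_n$ by a curl-free field. Therefore $\beta(T_n,U')=i\la\zeta A_n,D'\ra-i\la\tilde D_n,A'\ra\to0$ uniformly.
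\end{proof}

The next inequality requires neither almost everywhere convergence nor an equation.

\begin{Prop}\label{split}
If $U_n\weakto U$ in $X$ and $\cQ(U_n)\to m\in\R$, then
$$\cL(U)+e\big(m-\cQ(U)\big)\le\liminf_{n\to\infty}\cL(U_n).$$
\end{Prop}

\begin{proof}
Put $R_n=U_n-U$. Then $R_n\weakto0$ and $\cQ(R_n)\to m-\cQ(U)$. Let $\chi_r$ be the characteristic function of $B(0,r)$, and let $\zeta$ be a cut-off function with $\chi_r\le\zeta\le1$. Lemma \ref{cut}, applied to $(R_n)$, gives $T_n\in X$ with
$$\cQ(R_n-T_n)\to m-\cQ(U),\qquad\|(R_n-T_n)-(1-\zeta)R_n\|\to0.$$
Since $h(x,\cdot)$ is convex and vanishes at $0$, and $\cL$ is Lipschitz continuous on bounded sets,
\begin{align*}
e\big(\cQ(R_n-T_n)\big)&\le\cL(R_n-T_n)=\cL((1-\zeta)R_n)+o(1)\le\cL((1-\chi_r)R_n)+o(1)\\
&\le\cL((1-\chi_r)U_n)+C\|(1-\chi_r)U\|+o(1),
\end{align*}
where $C$ does not depend on $r$. By weak lower semicontinuity, $\cL(\chi_rU)\le\liminf\cL(\chi_rU_n)$. We add the two inequalities and use the continuity of $e$:
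$$\cL(\chi_rU)+e\big(m-\cQ(U)\big)\le\liminf_{n\to\infty}\cL(U_n)+C\|(1-\chi_r)U\|.$$
It remains to let $r\to\infty$.
\end{proof}

\begin{Lem}\label{vanish}
Let $(U_n)$ be bounded in $X$, and suppose that $U_n(\cdot+y_n)\weakto0$ for every sequence $(y_n)\subset\Z^3$. Then $\liminf\big(\cL(U_n)-\om\cQ(U_n)\big)\ge0$ for every finite $\om\in(0,\om_0]$.
\end{Lem}

\begin{proof}
The gradients of the potentials $A_n$ are bounded in $L^r$, where $r=\frac32$ in (M4) and $r=2$ otherwise. For this purpose, in (M2) we extend $A_n$ to $H^1(\R^3)$ by a bounded linear operator that commutes with $\Z^3$-translations. Such an operator is obtained from local reflections and a periodic partition of unity.

Let $\rho_\tau$ be a mollifier of width $\tau$. The hypothesis gives $|\rho_\tau*A_n|_\infty\to0$ for fixed $\tau$, while $|A_n-\rho_\tau*A_n|_r\le C\tau$. Hence the measure of $\{|A_n|>\delta\}$ tends to $0$ for every $\delta>0$. Whenever $(A_n)$ is bounded in $L^s$, it follows that
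\begin{equation}\label{levels}
\int_{|A_n|>\delta}|A_n|^a\,dx\to0\quad(a<s),\qquad\int_{|A_n|\le\delta}|A_n|^b\,dx\le C\delta^{b-s}\quad(b>s).
\end{equation}
In (M1) and (M4) we take $a=p$, $b=q$, and $s=6$ or $s=3$ respectively. Then $A_n\to0$ in $Y^*$, and so $\cQ(U_n)\to0$.

In (M2) and (M3) we use the first part of \eqref{levels} with $s=6$ and the second with $s=2$, and get $|A_n|_4\to0$. By Young's inequality and \eqref{ex2},
$$\om\cQ(U_n)=\Re\la D_n,i\om A_n\ra\le\int_\Om W(x,D_n)+\frac{\om^2}2|A_n|^2+C|A_n|^4\,dx\le\cL(U_n)+o(1).\qedhere$$
\end{proof}

\section{Analysis of minimizing sequences}

Put $m_*=0$ in (M1) and (M4), and $m_*=\max\{m\ge0:e(m)=\om_0m\}$ in (M2) and (M3). By Lemma \ref{elem}, $m_*$ is finite, $e(m)=\om_0m$ for $0<m\le m_*$, and $e(m)<\om_0m$ for $m>m_*$.

\begin{Prop}\label{comp}
Let $m>m_*$, $\cQ(U_n)\to m$ and $\limsup\cL(U_n)\le e(m)$. Then, up to a subsequence and $\Z^3$-translations, $(U_n)$ converges in $X$ to an element of $\cG_m$.
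\end{Prop}

\begin{proof}
The sequence is bounded, and $\cL(U_n)\to e(m)$ by the continuity of $e$. The conclusion of Lemma \ref{vanish} fails for $e(m)/m<\om<\om_0$. After translating and passing to a subsequence we thus have $U_n\weakto U\ne0$. Let $\mu=\cQ(U)$. Proposition \ref{split} gives
\begin{equation}\label{key}
\cL(U)+e(m-\mu)\le e(m).
\end{equation}
Since $\cL(U)>0$ and $e$ is nondecreasing, $\mu>0$. If $\mu<m$, then \eqref{conc} and the concavity of $e$ give
$$\cL(U)>\frac\mu m\cL\big(\sqrt{m/\mu}\,U\big)\ge\frac\mu me(m),\qquad e(m-\mu)\ge\frac{m-\mu}me(m),$$
which contradicts \eqref{key}. Since $e(\mu)\le\cL(U)\le e(m)$, we also have $\mu\le m$. Thus $U\in\cG_m$ and $\cL(U_n)\to\cL(U)$.

We deduce strong convergence from strict convexity, much as in \cite[Lemma 4.2]{Med}. Let
$$g(x,V)=\tfrac12h(x,V)+\tfrac12h(x,U(x))-h\big(x,\tfrac12(V+U(x))\big)\ge0.$$
By weak lower semicontinuity, $\int g(x,U_n)\,dx\to0$. So $g(x,U_n(x))\to0$ almost everywhere along a subsequence. The continuous function $g(x,\cdot)$ is positive away from $U(x)$ and nondecreasing along rays that start at $U(x)$. Hence $U_n\to U$ almost everywhere. By \eqref{doubling} we have $h(x,U_n-U)\le C\big(h(x,U_n)+h(x,U)\big)$, and the right side converges in $L^1$ by Scheff\'e's lemma. Therefore $\cL(U_n-U)\to0$.
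\end{proof}

\begin{Cor}\label{subadd}
If $0<m<m_*$, then $\cG_m=\emptyset$. If $m>m_*$, then
\begin{equation}\label{strict}
e(\mu)+e(m-\mu)>e(m)\quad\text{for all }\mu>0,\ \mu\ne m.
\end{equation}
\end{Cor}

\begin{proof}
If $\cG_\mu\ne\emptyset$, then \eqref{conc} gives $e(\mu')/\mu'<e(\mu)/\mu$ for all $\mu'>\mu$. This proves the first assertion. Now let $m>m_*$ and $0<\mu<m$. Then $e(\mu)/\mu>e(m)/m$. For $\mu\le m_*$ this holds by the definition of $m_*$, and for $\mu>m_*$ because $\cG_\mu\neq\emptyset$. Applying this inequality to $\mu$ and to $m-\mu$ we get \eqref{strict}. For $\mu>m$ we use that $e$ is strictly increasing.
\end{proof}

\begin{Prop}\label{ground}
Every $U\in\cG_m$ is a ground state of some frequency $\om\in(0,e(m)/m)$, and every ground state of this frequency lies in $\cG_m$. If $e$ is differentiable at $m$, then $\om=e'(m)$.
\end{Prop}

\begin{proof}
Since $\cQ'(U)(U)=2m\ne0$, there is $\om\in\R$ with $\cL'(U)=\om\cQ'(U)$. The derivative of $s\mapsto\cL(\sqrt sU)$ at $s=1$ equals $\om m$. It is positive by convexity and smaller than $\cL(U)$ by \eqref{conc}. By Corollary \ref{stat}, $U$ is a standing wave. The function $s\mapsto\cL(\sqrt sU)-e(sm)$ is nonnegative and vanishes at $s=1$, which proves the last assertion.

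Let $V$ be any standing wave of frequency $\om$. Then $2\om\cQ(V)=\cL'(V)(V)>0$. The function $\gamma(s)=\cL(\sqrt sV)-s\om\cQ(V)$ is strictly concave and $\gamma'(1)=0$. Hence
$$\cL(V)-\om\cQ(V)=\gamma(1)\ge\gamma\big(m/\cQ(V)\big)\ge e(m)-\om m=\cL(U)-\om\cQ(U).$$
So $U$ is a ground state. If $V$ is one too, both inequalities are equalities. The first then gives $\cQ(V)=m$, and the second gives $\cL(V)=e(m)$.
\end{proof}

\begin{Lem}\label{real}
Let $F$ have the form \eqref{ex1} and let $U\in\cG_m$ have frequency $\om$. In (M1), $\cG_m$ contains a ground state of frequency $\om$ whose field $E$ is real. In (M4) it contains one whose field $Z$ is real.
\end{Lem}

\begin{proof}
In (M1) write $E=E_1+iE_2$ and $D=D_1+iD_2$ with real fields. Then
\begin{equation}\label{parts}
\curl(\curl E_j)=\om^2D_j,\qquad D_j=\eps(x,|ME|^2)M^TME_j.
\end{equation}
If $E_1=0$ or $E_2=0$, we multiply $U$ by a phase. Otherwise let $U_j=(D_j,B_j)$ with $B_j=\frac1{i\om}\curl E_j$. Then $\cQ(U_j)=\om^{-1}\la D_j,E_j\ra=\theta_jm$, where $\theta_j>0$ and $\theta_1+\theta_2=1$. We have $|B|^2=\sum|B_j|^2$ and $|M^{-T}D|^2=\sum|M^{-T}D_j|^2$. The concavity of $w(x,\cdot)$ gives
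$$e(m)=\cL(U)\ge\sum_j\theta_j\cL\big(U_j/\sqrt{\theta_j}\big)\ge e(m).$$
Hence $U_1/\sqrt{\theta_1}\in\cG_m$. By strict concavity $|M^{-T}D_1|^2=\theta_1|M^{-T}D|^2$ almost everywhere, that is, $|ME_1|^2=\theta_1|ME|^2$. By \eqref{parts}, the real field $E_1/\sqrt{\theta_1}$ solves \eqref{cc}.

In (M4) we split $Z$ and $U$ into real and imaginary parts. Then $\curl Z_j=\om U_j$ and $\cQ(U_j)=(2\om)^{-1}\la U_j,Z_j\ra$, and the same argument applies.
\end{proof}

\section{The evolution problem}

\begin{Lem}\label{cons}
Let $U$ and $Z$ be as in Proposition \ref{Ham} and satisfy \eqref{Max}. Then $t\mapsto\cQ(U(t))$ is locally absolutely continuous, and $\frac d{dt}\cQ(U(t))=\Im\la Z(t),U(t)\ra$ for a.e. $t$.
\end{Lem}

\begin{proof}
We take $U'=U(t)+U(s)$ in \eqref{ham} and pass to real parts:
$$\cQ(U(t))-\cQ(U(s))=\frac12\Im\Big\la\int_s^tZ(\sigma)\,d\sigma,\ U(t)+U(s)\Big\ra.$$
Since $U$ is locally bounded, this gives absolute continuity. Let $s$ be a Lebesgue point of $Z$ and let $t\to s$. Then $\frac1{t-s}\int_s^tZ\,d\sigma\to Z(s)$ strongly in $\cY^*$ and $U(t)\weakto U(s)$. The formula follows.
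\end{proof}

The lemma applies to every measure-valued solution, because Jensen's inequality and \eqref{doubling} give $Z\in L^\infty((0,T),\cY^*)$.

\begin{proof}[Proof of Theorem \ref{T4}]
$(a)$ Conservation of $\cQ$ follows from Lemma \ref{cons} and \eqref{phase}. Then \eqref{adm} is the energy inequality, and we take $\nu_{t,x}=\delta_{U(t,x)}$.

$(b)$ Every finite-dimensional subspace $N\subset X$ is contained in one on which $\beta$ is nondegenerate. Indeed, if $V\ne0$ lies in the kernel of $\beta|_N$, we adjoin to $N$ a vector $V'$ with $\beta(V,V')\ne0$. The new kernel is a proper subspace of the old one, so the process stops. Hence there are finite-dimensional complex subspaces $X_1\subset X_2\subset\dots$ with dense union, such that $U_0\in X_1$ and $\beta$ is nondegenerate on each $X_j$.

By Peano's theorem, the problem
$$\beta(\dot U_j,V)=-i\la h'(x,U_j),V\ra\quad\text{for }V\in X_j,\qquad U_j(0)=U_0,$$
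has a local solution with values in $X_j$. The choice $V=U_j$ and \eqref{phase} show that $\cQ(U_j)$ is constant. The choice $V=\dot U_j$ shows that $\cL(U_j)$ is constant, since $\beta(\dot U_j,\dot U_j)$ is real. So $U_j$ extends to $[0,\infty)$ and is bounded uniformly in $j$ and $t$.

For fixed $V\in\bigcup X_l$ the functions $\beta(U_j(\cdot),V)$ are uniformly Lipschitz continuous for large $j$. The functionals $\beta(\cdot,V)$ are dense in the dual of $X$, by nondegeneracy and reflexivity. By the Arzel\`a--Ascoli theorem, a subsequence satisfies $U_j(t)\weakto U(t)$ for every $t$, with $U$ weakly continuous. We may also assume that $h'(x,U_j)$ converges weakly$^*$ in $L^\infty((0,\infty),\cY^*)$ to some $Z$, and that $(U_j)$ generates a Young measure $\nu_{t,x}$. Then \eqref{ham} holds for $U$ and $Z$, hence so does \eqref{Max}.

Both $U_j$ and $h'(x,U_j)$ are bounded in $L^r_{loc}$ for some $r>1$. Therefore $U$ is the barycentre of $\nu$ and $Z=\int h'(x,\cdot)\,d\nu_{t,x}$. The energy bound for $\nu$ follows from lower semicontinuity on every time interval. Finally, Proposition \ref{split}, applied to $(U_j(t))_j$, is exactly \eqref{adm}.
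\end{proof}

\begin{Prop}\label{Lyap}
Let $m>m_*$ and $\eta>0$. There is $\delta>0$ with the following property. If $U:[0,T)\to X$ is any map such that $\cQ(U(t))$ is continuous, $|\cQ(U(0))-m|\le\delta$ and
\begin{equation}\label{lyap}
\cL(U(t))+e\big(\cQ(U(0))-\cQ(U(t))\big)\le e(m)+\delta\quad\text{for all }t,
\end{equation}
then $\dist(U(t),\cG_m)\le\eta$ for all $t$.
\end{Prop}

\begin{proof}
Otherwise there are such maps $U_n$ with $\delta=1/n$, and times $t_n$ with $\dist(U_n(t_n),\cG_m)>\eta$. We claim that $\cQ(U_n(t_n))\to m$. If not, the intermediate value theorem gives a number $\mu>0$, $\mu\ne m$, and, along a subsequence, times $s_n$ with $\cQ(U_n(s_n))=\mu$. Then \eqref{lyap} yields $e(\mu)+e(m-\mu)\le e(m)$ in the limit, contrary to \eqref{strict}. This proves the claim.

By \eqref{lyap} we also have $\limsup\cL(U_n(t_n))\le e(m)$. Since $\cG_m$ is invariant under $\Z^3$-translations, Proposition \ref{comp} shows that $\dist(U_n(t_n),\cG_m)\to0$ along a subsequence. This is a contradiction.
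\end{proof}

\begin{Rem}
Stability does not require the response to be instantaneous. Let $F_4=\frac14|E|^4$, and consider the Kerr--Debye law $D=(1+\chi)E$, $\tau\pa_t\chi+\chi=|E|^2$, with $\chi\ge0$. Its energy is
$$\int\frac{|D|^2}{2(1+\chi)}+\frac{\chi^2}4+\frac{|B|^2}2\,dx\ \ge\ \cL(U),$$
with equality if $\chi=|E|^2$. Take a solution with $U$ and $Z$ as in Proposition \ref{Ham} for which this energy does not increase. Since $E\cdot\bar D$ is real, Lemma \ref{cons} shows that $\cQ$ is conserved. Hence Proposition \ref{Lyap} applies if initially the photon number is close to $m$ and the energy is close to $e(m)$. The number $\delta$ does not depend on $\tau$.
\end{Rem}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{Prop}\label{all}
In each of the four media, $\cG_m$ is a stable family of ground states for every $m>m_*$.
\end{Prop}

\begin{proof}
Property (S1) follows from Proposition \ref{comp}, and (S2) from Proposition \ref{ground}. By Theorem \ref{T4}\,$(a)$ it suffices to prove (S3) for an admissible measure-valued solution $U$. By Lemma \ref{cons}, $\cQ(U(t))$ is continuous. The set $\cG_m$ is bounded, and $\cL$ and $\cQ$ are Lipschitz continuous on bounded sets. So if $U(0)$ is close to $\cG_m$, then $\cQ(U(0))$ is close to $m$ and $\cL(U(0))$ is close to $e(m)$. Now \eqref{adm} implies \eqref{lyap}, and Proposition \ref{Lyap} applies.
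\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Proposition \ref{all}. Suppose that $F$ does not depend on $x$. The dilation $U\mapsto U(\cdot/\lambda)$ multiplies $\cL$ by $\lambda^3$ and $\cQ$ by $\lambda^4$, so $e(m)=e(1)m^{3/4}$. By Proposition \ref{ground}, $\cG_m$ is the set of all ground states of frequency $\om=e'(m)=\frac34e(1)m^{-1/4}$.

Let in addition $F$ have the form \eqref{ex1}. By Lemma \ref{real} and Corollary \ref{stat}, the least value of $\cE_\om$ among the nontrivial real solutions of \eqref{cc} in $\cD$ equals its least value among the complex ones. The ground states of \cite{Med} attain the former, so they belong to $\cG_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions on $\cG_m$ are Proposition \ref{all} and Corollary \ref{subadd}. The bound on the frequency follows from $\om<e(m)/m$ and Lemma \ref{elem}.
\end{proof}

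\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion is Proposition \ref{all}. The given law has the form \eqref{ex1} with $M$ the identity and $\eps=n$, so that $p=2$ and $q=4$. As above, $e(m)=e(1)m^{3/4}$, and we can choose $m$ with $e'(m)=\om$. By Proposition \ref{ground} and Lemma \ref{real}, $\cG_m$ contains a ground state of frequency $\om$ with a real field $Z=u$. It satisfies $\curl u=\om\,n(|u|^2)u$, and $E+iH=e^{-i\om t}u$ is the asserted solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trap}]
Suppose that the supremum over $y$ tends to $0$ along a sequence of times $t_n$. Then $(U(t_n))$ is bounded, and all its translates tend to $0$ locally, hence weakly. Lemma \ref{vanish} and Theorem \ref{T4}\,$(a)$ give $\om\cQ(U(0))\le\cL(U(0))$ for every finite $\om\in(0,\om_0]$. This contradicts the hypothesis.
\end{proof}

\end{document}
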